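\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The radial Komatu-Loewner equation by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the radial Komatu-Loewner equation of Bauer and Friedrich, for an arbitrary Jordan arc in a circularly slit disk. Viewed in one fixed domain, the normalized increments of the slit maps have positive real part and only one possible limit. This gives the left derivative, the right derivative and their continuity in a single step. We then recover the construction of radial SLE in these domains, its phase transitions at $\kappa=4$ and $\kappa=8$, and its locality at $\kappa=6$.
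\end{abstract}

\section{Introduction}

Schramm's $SLE_\kappa$ \cite{Sch} rests on Loewner's equation, which turns a slit growing in the disk into a point moving on the circle. When the domain has holes, the conformal type changes as the slit grows, and the kernel of the equation changes with it. Komatu \cite{Kom} found an equation for slit annuli. Bauer and Friedrich \cite{BF04} stated the radial equation for slit disks, used it to define a radial SLE, and announced its phases and its locality.

Their derivation \cite{BF06} writes an increment of the slit map as a Poisson integral in the domain belonging to the later of the two times. For the left derivative this domain is fixed. For the right derivative it moves, and Chen, Fukushima and Rohde \cite{CFR} pointed out that a further argument is needed. They gave one in the chordal case, using Brownian motion with darning and a Lipschitz estimate for the kernel. The closest work to ours is the complete radial proof of B\"ohm and Lauf \cite{BL}, which also covers several slits. It combines the Poisson representation, built from the period matrix, with an extremal property of the slit maps and with kernel convergence. The latter is used to prove beforehand that the maps, the driving point and the kernel are continuous in time. Drenning \cite{Dre} and Murayama \cite{Mu1} get the chordal right derivative from an estimate for small hulls in a fixed domain, and treat the left derivative separately.

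Our proof uses no integral representation of the increments, no period matrix and no kernel convergence, and it does not distinguish left from right. We look at the increment between two times $s<t$ in the domain of a third, fixed time $t_0$, and let $s,t\to t_0$. Harnack's theorem supplies a limit and B\^ocher's theorem identifies it. The continuity statements are then consequences. The proof consists of Lemmas \ref{max} and \ref{limit} and the argument that follows them. The compactness step is in the spirit of Martin's construction of boundary kernels, and the passage to four dimensions in Lemma \ref{limit} is a classical device of axially symmetric potential theory.

The rest of the paper proves the other theorems of \cite{BF04}. Their chordal counterparts are in \cite{CF,CFS,Mu1,Mu2}. We borrow the functional equations of Lemma \ref{moduli} from Goluzin \cite{Gol}, the It\^o computation from Lawler, Schramm and Werner \cite{LSW03}, and the Girsanov comparison with ordinary SLE from Chen, Fukushima and Suzuki \cite{CFS}.

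\section{Komatu-Loewner equation}

Write $\D$ for the unit disk, $\T$ for the unit circle, and $B(\xi,\epsilon)$ for the closed disk of radius $\epsilon$ about $\xi$. A \emph{standard domain} is $\D$ with $n-1\ge0$ disjoint slits
\[
C_j:\ |z|=m_j,\quad \theta_j\le\arg z\le\theta_j',\qquad 1\le j\le n-1,
\]
removed. By Koebe's theorem \cite[\S15.6]{Con}, an $n$-connected domain $0\in\Omega\subset\D$ with nondegenerate boundary components has a unique \emph{canonical map} $g$. This is a conformal map onto a standard domain, with $g(0)=0$ and $g'(0)>0$, that takes the outer boundary to $\T$.

Let $D$ be a standard domain and $\gamma$ a Jordan arc with $\gamma(0)\in\T$ and $\gamma(0,T]\subset D\setminus\{0\}$. Let $g_t:\Omega_t\to D_t$ be the canonical map of $\Omega_t=D\setminus\gamma[0,t]$, and let $m_j(t)$ be the radius of the slit $C_j(t)$ of $D_t$. By Carath\'eodory's boundary correspondence \cite[Ch.~2]{Pom}, $g_t^{-1}$ extends continuously to $\T$, and the tip $\gamma(t)$ has exactly one preimage $\xi(t)$.

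Let $G(u,w;t)$ be the Green function of $D_t$, with singularity $-\ln|u-w|$, and let $\omega_j(w;t)$ be the harmonic measure of $C_j(t)$. Let $F(u,w;t)$ and $R_j(w;t)$ be the multiple-valued analytic functions of $w$ that have these real parts and are real at $w=0$. The inner normal derivative in $u$ is written $\partial/\partial\nu$.

\begin{theorem}[Radial Komatu-Loewner equation]\label{main}
The function $a(t)=\ln g_t'(0)$ is continuous and strictly increasing. Parametrize $\gamma$ so that $a(t)=t$. Then $\xi(t)$ is continuous, $m_j(t)$ and $g_t(z)$ are continuously differentiable in $t$, and for $z\in\Omega_t\setminus\{0\}$
\begin{equation}\label{KL}
\frac{\partial\ln g_t(z)}{\partial t}
=\frac{\partial F(\xi(t),g_t(z);t)}{\partial\nu}
+\sum_{j=1}^{n-1}R_j(g_t(z);t)\,\frac{d\ln m_j(t)}{dt}.
\end{equation}
\end{theorem}

Theorem 2.1 of \cite{BF04} is this equation written for $f(\cdot,t)=g_t\circ g_T^{-1}$, which satisfies $f(z,T)=z$.

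Call a holomorphic function, defined on a part of $D$ surrounding the slits, \emph{level} if its real part tends to a constant at each slit. Opening a slit by a Joukowski map and reflecting shows that a level function is bounded near the slits and extends continuously to their two sides and their endpoints. Part (i) of the next lemma is the classical argument for the uniqueness of slit maps.

\begin{lemma}\label{max}
Let $\max_jm_j<r\le1$. Let $q$ be level in $U=D\cap\{|z|<r\}$ and continuous up to $r\T$. Then
\begin{enumerate}
\item[(i)] $q(U)$ lies in the convex hull $H$ of $q(r\T)$;
\item[(ii)] the mean of $\Re q$ over $r\T$ is $\Re q(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assume $q$ is not constant. Then $q(U)$ is open and bounded, and its boundary lies in the union of $H$ and finitely many vertical lines. If $q(U)\not\subset H$, choose a point of $q(U)\setminus H$ on none of these lines. By convexity one of the two vertical rays from this point misses $H$. That ray leaves $q(U)$ without meeting its boundary, which is absurd.

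(ii) Since $\Re q$ is continuous across the slits, its mean over $\rho\T$ is continuous for $0\le\rho\le r$. By Cauchy's theorem it is locally constant away from the values $\rho=m_j$.
\end{proof}

For $\xi\in\T$ put $S(z,\xi)=(\xi+z)/(\xi-z)$. A \emph{Schwarz kernel} of $D$ at $\xi$ is a level function $\Psi=\Psi(\cdot,\xi)$ on $D$, with $\Psi(0)=1$, such that $\Psi-S$ extends holomorphically across $\T$ and is imaginary there. There is at most one: by (i), the difference of two kernels has only imaginary values, so it is constant.

\begin{lemma}\label{limit}
Let $\epsilon_k\to0$, and let $q_k$ be level in $D\setminus B(\xi,\epsilon_k)$. Suppose that $q_k(0)=1$, that $\Re q_k>0$, and that $\Re q_k$ has boundary values $0$ on $\T\setminus B(\xi,\epsilon_k)$. Then the Schwarz kernel $\Psi$ exists, and $q_k\to\Psi$ uniformly on $D\setminus B(\xi,\epsilon)$ for every $\epsilon>0$.
\end{lemma}

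\begin{proof}
Use the coordinate $x+iy=iS(z,\xi)$, which takes $\D$ to the upper half-plane and $\xi$ to $\infty$. By reflection, $u_k=\Re q_k$ is an odd harmonic function of $x+iy$. Hence
\[
v_k(x,Y)=\frac{u_k(x+i|Y|)}{|Y|},\qquad (x,Y)\in\R\times\R^3,
\]
is smooth across $Y=0$. It is harmonic, because $\Delta v_k=|Y|^{-1}\Delta u_k$. The $v_k$ are nonnegative and equal $1$ at the points corresponding to $z=0$. Their domains exhaust a connected open subset of $\R^4$ with compact complement.

By Harnack's theorem, every subsequence has a further subsequence along which $v_k\to v\ge0$ locally uniformly. As $q_k(0)=1$, the reflected functions $q_k$ then converge to some $q$, locally uniformly on a neighborhood of $D\cup(\T\setminus\{\xi\})$. Lemma \ref{max}(i), applied to $q_k-q_l$, makes the convergence uniform near the slits. So $q$ is level.

A nonnegative harmonic function outside a ball of $\R^4$ has the form $c+O(|X|^{-2})$. This is B\^ocher's theorem after a Kelvin transform \cite[Chs.~3, 4]{ABR}. Therefore $\Re(q-cS)=y(v-c)$ tends to $0$ at $\xi$, as it does on the rest of $\T$, and $q-cS$ reflects across all of $\T$. Letting $r\to1$ in Lemma \ref{max}(ii) gives $c=\Re q(0)=1$. So every subsequential limit is the Schwarz kernel.
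\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Increments.} For $s<t$, the quotient $g_t/g_s$ has no zeros in $\Omega_t$ and has winding number $0$ around each slit. So it has a single-valued logarithm $L_{s,t}$ with $L_{s,t}(0)=a(t)-a(s)$. In the coordinate $w=g_t(z)$ this function is level, and its real part is at least $\ln|w|$. Lemma \ref{max}(i) with $r\to1$ gives $\Re L_{s,t}\ge0$. At a boundary point of $\Omega_t$ inside $\Omega_s$ we have $|g_t|\to1>|g_s|$. Hence $\Re L_{s,t}>0$ everywhere, and in particular $a(t)>a(s)$.

\emph{The limit.} Fix $t_0$. Here and below, times are truncated to the parameter interval. The arc has the following property.
\begin{quote}
(L) For each $\epsilon>0$ there is $\delta>0$ such that, when $z\in\Omega_{t_0}$ tends to a point of $\Omega_{t_0-\delta}\setminus\Omega_{t_0+\delta}$, all limit points of $g_{t_0}(z)$ lie in $B=B(\xi(t_0),\epsilon)$.
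\end{quote}
Indeed, the preimages of $\gamma[t_0-\delta,t_0+\delta]$ under the extended map $g_{t_0}^{-1}$ are compact and decrease to $\{\xi(t_0)\}$. By (L), for $|t-t_0|\le\delta$ the map $\chi_t=g_t\circ g_{t_0}^{-1}$ is defined on $D_{t_0}\setminus B$, and $|\chi_t|\to1$ at $\T\setminus B$. So Lemma \ref{limit} applies in the fixed domain $D_{t_0}$. Writing $\Psi_t$ for the kernel of $D_t$ at $\xi(t)$, we get
\begin{equation}\label{key}
q_{s,t}:=\frac{L_{s,t}\circ g_{t_0}^{-1}}{a(t)-a(s)}\longrightarrow\Psi_{t_0}
\qquad\text{as } s,t\to t_0,\ s<t,
\end{equation}
uniformly on $D_{t_0}$ outside any disk about $\xi(t_0)$.

\emph{Continuity of $a$.} We have $\Re L_{s,t}(z)\le-\ln|g_s(z)|\le-\ln|z|$. So by \eqref{key}
\[
\limsup_{s,t\to t_0}\,\bigl(a(t)-a(s)\bigr)\le\frac{-\ln|g_{t_0}^{-1}(w)|}{\Re\Psi_{t_0}(w)}.
\]
As $w\to\xi(t_0)$ radially, the numerator stays bounded and the denominator tends to $\infty$. Thus $a$ is continuous, and we may take $a(t)=t$.

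\emph{The equation.} Now \eqref{key} says that the two-point difference quotients of $\ln g_t(z)$ converge at every time. On the slits, its real part says the same of $\ln m_j(t)$. A function with this property is $C^1$, so
\begin{equation}\label{flow}
\frac{\partial\ln g_t(z)}{\partial t}=\Psi_t(g_t(z)),\qquad
\frac{d\ln m_j(t)}{dt}=c_j:=\Re\Psi_t\big|_{C_j(t)}.
\end{equation}
The difference $G_\D(u,w)-G(u,w;t)$ of Green functions is the integral of $G_\D(u,\cdot)$ over the slits against harmonic measure from $w$. Differentiating at $u=\xi$ shows that $\partial G/\partial\nu$ vanishes on the slits, and differs from $\Re S(w,\xi)$ by a bounded harmonic function vanishing on $\T$. Thus $\Re\Psi_t-\partial G/\partial\nu-\sum c_j\omega_j$ is bounded and harmonic with zero boundary values, hence zero. Comparing imaginary parts at $0$ gives
\begin{equation}\label{green}
\Psi_t=\frac{\partial F}{\partial\nu}+\sum_jc_jR_j,
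\end{equation}
and \eqref{flow} becomes \eqref{KL}.

\emph{Continuity of $\xi$.} By \eqref{key}, the $q_{s,t}$ are uniformly bounded on $D_{t_0}\setminus B$ for $s,t$ near $t_0$. Hence so are their limits $\Psi_t\circ\chi_t$, and the pole $\xi(t)$ of $\Psi_t$ is not on the arc $\chi_t(\T\setminus B)$. Also by \eqref{key}, $\chi_t$ tends uniformly to the identity on $\T\setminus B$. So $|\xi(t)-\xi(t_0)|\le2\epsilon$ for $t$ near $t_0$.
\end{proof}

\begin{remark}\label{general}
The arc was used only to check (L). Say that a strictly decreasing family of $n$-connected domains $0\in\Omega_t\subset\D$, with the same nondegenerate inner boundary components, \emph{grows locally} if (L) holds at each $t_0$ for some $\xi(t_0)\in\T$. Theorem \ref{main} and \eqref{key} hold for every such family, after applying $g_0$ to make $\Omega_0$ standard. For $n=1$ we have $\Psi=S$, and \eqref{flow} is the radial Loewner equation.
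\end{remark}

To go from a driving function back to a family of domains, we need the motion of the slits. Their parameters $M=(m_j,\theta_j,\theta_j')_{j<n}$ range over an open set $\mathcal M\subset\R^{3n-3}$. As in \cite{BF06}, we do not divide out rotations. The map
\[
J_j(w)=m_je^{i(\theta_j+\theta_j')/2}\,
\frac{2+i\beta_j(w+1/w)}{2-i\beta_j(w+1/w)},\qquad
\beta_j=\tan\frac{\theta_j'-\theta_j}{4},
\]
takes $\D$ conformally onto $\widehat{\mathbb C}\setminus C_j$, and takes $\mp1$ to the endpoints of $C_j$. We write $\dot M=Y(\xi,M)$ for the system
\begin{equation}\label{slits}
\frac{d\ln z}{dt}=\Psi(z,\xi(t))\qquad\text{for each endpoint $z$ of a slit},
\end{equation}
where $\Psi$ is the kernel of the standard domain with parameters $M(t)$.

\begin{lemma}\label{moduli}
The kernel exists for all $(\xi,M)$, and $\Re\Psi\ge0$. The functions $\Psi-S$ on $D\cup\T$ and $\Psi\circ J_j$ near $\T$ are jointly smooth in their argument, $\xi$ and $M$. In particular $Y$ is smooth. The parameters of a locally growing family with $a(t)=t$ solve \eqref{slits}.
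\end{lemma}

\begin{proof}
Let $X$ be the real Hilbert space of tuples $\varphi=(\varphi_j)_{j<n}$ of functions in the Hardy space $H^2(\D)$ that vanish at $0$. The function
\[
E\varphi(z)=\sum_k\Bigl(\varphi_k(J_k^{-1}(z))-\overline{\varphi_k(J_k^{-1}(1/\bar z))}\Bigr)
\]
is holomorphic off the slits and their reflections, and is imaginary on $\T$. We have $(E\varphi)\circ J_j=\varphi_j+A_j\varphi$, where $A_j\varphi$ is holomorphic in an annulus about $\T$. For $f=\sum f_lw^l$ holomorphic in such an annulus, put $\Pi f=\sum_{l\ge1}(f_l+\overline{f_{-l}})w^l$. Then $\Pi f$ is holomorphic in a disk of radius greater than $1$, and $\Re(f-\Pi f)$ is constant on $\T$. So $S+E\varphi$ is level if
\begin{equation}\label{fredholm}
\varphi_j+\Pi A_j\varphi=-\Pi(S\circ J_j),\qquad 1\le j\le n-1.
\end{equation}
The operator $A_j$ evaluates the $\varphi_k$ only at points of a compact subset of $\D$, and these points move smoothly with $M$. Hence $(\Pi A_j)_j$ is a compact operator on $X$ that depends smoothly on $M$.

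If $\varphi$ solves the homogeneous system, then $E\varphi$ is level, hence constant by Lemma \ref{max}(i). Each $\varphi_j\circ J_j^{-1}$ then extends across $C_j$, so $\varphi=0$ by Liouville's theorem. By the Fredholm alternative, \eqref{fredholm} has a unique solution, and it is smooth in $(\xi,M)$. The equation itself carries this smoothness across $\T$. By Lemma \ref{max}, $\Psi=S+E\varphi-i\Im E\varphi(0)$ satisfies $\Psi(0)=1$ and $\Re\Psi\ge0$. This proves the first three assertions.

For the last, \eqref{flow} already gives $\dot m_j$. Fix $t_0$ and let $J_j$ belong to $D_{t_0}$. Then $\theta_j(t)$ is the minimum of $\arg\chi_t\circ J_j$ on $\T$. At $t_0$ it is attained only at $-1$, so any minimizer $w_t$ tends to $-1$ as $t\to t_0$. The quotient $(\theta_j(t)-\theta_j(t_0))/(t-t_0)$ lies between the corresponding difference quotients of $\arg\chi_t\circ J_j$ at $w_t$ and at $-1$. By \eqref{key}, both tend to $\Im\Psi_{t_0}(J_j(-1))$. For $\theta_j'$ use the maximum.
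\end{proof}

\begin{theorem}\label{converse}
Let $D$ be a standard domain and $\xi:[0,\infty)\to\T$ continuous. Then \eqref{slits} has a unique maximal solution $M(t)$, $0\le t<T$, starting from $D$. If $T<\infty$, then $m_j(t)\to1$ as $t\uparrow T$ for some $j$.

For $z\in D$, let $g_t(z)$, $t<T_z\le T$, be the maximal solution of $\dot g=g\Psi_t(g)$ with $g_0=z$. If $T_z<T$, then $g_t(z)-\xi(t)\to0$ as $t\uparrow T_z$. Let $K_t$ be the closure of $\{z:T_z\le t\}$. Then $g_t$ is the canonical map of $\Omega_t=D\setminus K_t$ onto the domain $D_t$ with parameters $M(t)$, and $(\Omega_t)$ grows locally with driving function $\xi$.
\end{theorem}

\begin{proof}
Since $Y$ is smooth, $M(t)$ exists and is unique. Near $\T\setminus\{\xi(t)\}$ the field $z\Psi_t(z)$ is holomorphic and tangent to $\T$. Near a slit, use the moving coordinate $z=J_j(w)$, in which
\[
\frac{\dot w}{w}=\frac{\Psi_t\circ J_j-\partial_t\ln J_j}{w\,\partial_w\ln J_j},\qquad
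w\,\partial_w\ln J_j=\frac{4i\beta_j(w-1/w)}{4+\beta_j^2(w+1/w)^2}.
\]
By \eqref{slits}, the numerator of $\dot w/w$ is imaginary on $\T$ and vanishes at $\pm1$. The denominator is real on $\T$, and its only zeros there are simple ones at $\pm1$. So this field too is holomorphic near $\T$ and tangent to it.

By uniqueness for ordinary differential equations, a trajectory can therefore leave the domain, in either direction of time, only by tending to $\xi(t)$. Backward trajectories cannot do so, since $\Re\Psi\ge0$ makes their modulus nonincreasing. Hence $g_t$ maps $\{T_z>t\}=\Omega_t$ conformally onto $D_t$, with $g_t'(0)=e^t$, and $K_t$ avoids the slits. For small $\delta$, the flow from time $t_0$ to the times $t_0\pm\delta$ is defined on $D_{t_0}\setminus B(\xi(t_0),\epsilon)$ up to the boundary, and it preserves the boundary. This gives (L).

The $m_j$ are nondecreasing. Suppose that $T<\infty$ and that they all stay below $r<1$, and fix $r<r_1<r_2<1$. In the annulus $r<|z|<1$, the function $\Re\Psi_t$ is nonnegative with circular means $1$. So Harnack's inequality bounds $\Psi_t'$ on $r_2\T$, uniformly in $t$. By Lemma \ref{max}(i) and $\Psi_t(0)=1$, the $\Psi_t$ are then uniformly bounded on $D_t\cap\{|z|\le r_2\}$. Thus $M(t)$ has a limit at $T$. Moreover, for $t_1$ close to $T$, the maps $g_t\circ g_{t_1}^{-1}$ converge uniformly on $D_{t_1}\cap\{|z|<r_1\}$ to a map $\chi$, which is univalent by Hurwitz's theorem.

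Enclose the slits of $D_{t_1}$ in disjoint closed Jordan regions that omit $0$ and lie in $|z|<r_1$. Winding numbers survive uniform limits. So the images of the boundary curves under $\chi$ bound disjoint closed regions that omit $0$ and contain the limiting slits. These slits are therefore disjoint, and none is a full circle. None is a point, since $\chi$ cannot tend to a constant along a slit. Hence $M(T-)\in\mathcal M$, which contradicts maximality.
\end{proof}

\section{Diffusion on moduli space}

Let $b(\xi,M)$ be the value of $-i(\Psi-S)$ at $z=\xi$. It is real, and it is smooth by Lemma \ref{moduli}. For $\kappa>0$ and a standard Brownian motion $W$, consider
\begin{equation}\label{sde}
d\theta=b(\xi,M)\,dt+\sqrt\kappa\,dW,\qquad dM=Y(\xi,M)\,dt,\qquad \xi=e^{i\theta}.
\end{equation}
By \eqref{green} this is the Schiffer diffusion of \cite{BF04}. It has a unique solution up to a lifetime $\tau$. On $\{\tau<\infty\}$ some $m_j$ tends to $1$. Otherwise the end of the last proof shows that $M$ converges in $\mathcal M$, and then $\theta$ converges as well. The sets $K_t$ of Theorem \ref{converse} form \emph{radial $n$-$SLE_\kappa$}.

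We now watch the same sets in a second domain $\widetilde\Omega=\D$ or $\widetilde\Omega=D\setminus A$. Here $A$ is a \emph{hull}: a compact subset of $\overline\D$ that avoids $0$, $\xi(0)$ and the slits, with $\D\setminus A$ simply connected. In the first case put $A=\emptyset$. Let $\sigma$ be the smaller of $\tau$ and $\inf\{t:K_t\cap A\ne\emptyset\}$. For $t<\sigma$, let $\tilde g_t$ be the canonical map of $\widetilde\Omega\setminus K_t$, and set
\[
s(t)=\ln\frac{\tilde g_t'(0)}{\tilde g_0'(0)},\qquad
e^{i\phi_t(x)}=\tilde g_t\circ g_t^{-1}(e^{ix}).
\]
Other objects belonging to $\widetilde\Omega\setminus K_t$ also carry a tilde.

\begin{lemma}\label{change}
For $t<\sigma$, the family $\widetilde\Omega\setminus K_t$ grows locally, with driving angle $\tilde\theta(t)=\phi_t(\theta(t))$. With derivatives of $\phi_t$ taken at $\theta(t)$,
\begin{equation}\label{ito}
ds=(\phi_t')^2\,dt,\qquad
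d\tilde\theta=\tilde b\,ds+\sqrt\kappa\,\phi_t'\,dW+\Bigl(\frac\kappa2-3\Bigr)\phi_t''\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t_0<\sigma$. By reflection, $g_{t_0}$ is conformal near $A$. If $\xi(t_0)=g_{t_0}(z)$ with $z\in A$, then by (L) the nonempty sets $\Omega_{t_0}\setminus\Omega_t$ would shrink to $z$ as $t\downarrow t_0$, contrary to $t_0<\sigma$. So $\xi(t_0)\notin g_{t_0}(A)$. The set $g_t(A)$ and the slits move continuously. Hence, by reflection, $\phi_t$ is conformal in a fixed disk about $\theta=\theta(t_0)$ for all $t$ near $t_0$. The two families lose the same points, so $\phi=\phi_{t_0}$ carries (L) from one to the other.

At time $t_0$ put
\[
V(x)=-i\Psi(e^{ix},e^{i\theta})=\frac2{x-\theta}+b+O(x-\theta),
\]
and define $\widetilde V$ likewise. Let $t_1<t_2$ tend to $t_0$, and let $\Delta$ denote increments between these times. By reflection, \eqref{key} holds for both families on small annuli about the driving points. The chain rule then gives, uniformly on a small circle about $\theta$,
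\[
\Delta\phi=\Delta s\,\bigl(\widetilde V\circ\phi+o(1)\bigr)-\Delta t\,\bigl(\phi'V+o(1)\bigr).
\]
Integrate over the circle. The left side gives $0$, and the residues of $\widetilde V\circ\phi$ and $\phi'V$ are $2/\phi'(\theta)$ and $2\phi'(\theta)$. So $\Delta s/\Delta t\to\phi'(\theta)^2$, and
\[
\frac{\Delta\phi}{\Delta t}\longrightarrow\phi'(\theta)^2\,\widetilde V\circ\phi-\phi'V
\]
uniformly on the circle, hence also inside it. As these are two-point quotients, $s$ is $C^1$, and $\phi_t$ is $C^1$ in $t$ with values in the holomorphic functions near $\theta$. Expanding at $x=\theta$ gives
\[
\partial_t\phi=(\phi')^2\,\tilde b-\phi'b-3\phi''.
\]
The function $\phi_t$ is adapted, and $\partial_t\phi,\phi',\phi''$ are jointly continuous. So It\^o's formula applies to $\phi_t(\theta(t))$ (see \cite[Remark 2.8]{CFS}), and it gives \eqref{ito}.
\end{proof}

\begin{theorem}
Almost surely, the sets $K_t$, $0<t<\tau$, are generated by a curve. They are simple curves if $\kappa\le4$, and are not simple curves if $\kappa>4$. The generating curve has area zero if $\kappa<8$, and fills $K_t$ if $\kappa\ge8$.
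\end{theorem}

\begin{proof}
These assertions are known for ordinary radial $SLE_\kappa$ at all positive times; see \cite{RS}, \cite{LSW04} for $\kappa=8$, and \cite[Ch.~6]{Law} for the passage from chordal to radial. Take $\widetilde\Omega=\D$, so that $\tilde b=0$. By Remark \ref{general} and \eqref{ito}, in the time $s$ the sets $K_t$ form an ordinary radial Loewner chain. Its driving angle is $\sqrt\kappa$ times a Brownian motion, plus a drift with continuous adapted density $(\kappa/2-3)\phi''/(\phi')^2$.

Choose stopping times $\tau_k\uparrow\tau$, with $\tau_k<\tau$, before which $s$ and this density are bounded. After $\tau_k$, continue the driving angle by $\sqrt\kappa$ times an independent Brownian motion. By Girsanov's theorem, the resulting law is absolutely continuous with respect to that of radial $SLE_\kappa$. So the assertions hold up to each $\tau_k$.
\end{proof}

\begin{theorem}[Locality]
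Let $\kappa=6$, let $A$ be a hull, and let $\Phi_A$ be the canonical map of $D\setminus A$. In the time $s$, the family $\Phi_A(K_t)$, $t<\sigma$, is radial $n$-$SLE_6$ in $\Phi_A(D\setminus A)$ started from $\Phi_A(\xi(0))$. It is run until its lifetime ends or it meets the part of $\T$ that corresponds to $A$.
\end{theorem}

\begin{proof}
Take $\widetilde\Omega=D\setminus A$. The last term in \eqref{ito} vanishes, and $\int\phi_t'\,dW$ is a Brownian motion in the time $s$. By Lemma \ref{moduli}, $(\tilde\theta,\widetilde M)$ therefore solves \eqref{sde} in that time, and \eqref{sde} has uniqueness in law. By Remark \ref{general}, the maps $\tilde g_t\circ\Phi_A^{-1}$ solve the associated equation \eqref{flow}. So the sets generated by this solution are the $\Phi_A(K_t)$.

It remains to match the terminal times. Before $s(\sigma-)$ the image evolution is alive and avoids the part of $\T$ corresponding to $A$. Suppose it could be continued in this way beyond $s(\sigma-)$. Pulling back, as at the start of the proof of Lemma \ref{change}, gives a locally growing family in $D$ that runs past time $\sigma$ and avoids $A$. Then $\sigma<\tau$, $K_\sigma\cap A=\emptyset$ and $\xi(\sigma)\notin g_\sigma(A)$. By (L), the original sets $K_t$ avoid $A$ for some $t>\sigma$, which contradicts the definition of $\sigma$.
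\end{proof}

\end{document}
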